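\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\lust}{lust}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\title{Short proofs of the basis theorems for\\ Hardy spaces of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ma, Lu and Zu recently proved that the Hardy space \(\mathcal H^p\) of
Dirichlet series, \(1\le p<\infty\), fails local unconditional structure, and
so has no unconditional basis, unless \(p=2\). We give a short proof from the
mean value property, Khintchine's inequality and tensor powers of one example
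on the circle. We also simplify their construction of an explicit Schauder
basis of \(\mathcal H^1\) consisting of Dirichlet polynomials.
\end{abstract}

\section{Introduction}

Bohr observed that the substitution \(z_j=p_j^{-s}\), where \(p_j\) is the
\(j\)th prime, turns a Dirichlet series into a power series in infinitely many
variables. Through this substitution the spaces \(\mathcal H^p\), introduced
by Hedenmalm, Lindqvist and Seip \cite{HLS} for \(p=2\) and by Bayart
\cite{Bayart} in general, become the Hardy spaces of the infinite torus. We
refer to \cite{DGMS} for their theory.

The monomials \(n^{-s}\) form a Schauder basis of \(\mathcal H^p\) when
\(1<p<\infty\), but this basis is conditional for \(p\ne2\). In
\(\mathcal H^1\) their partial sum operators are unbounded. Aleman, Olsen and
Saksman \cite{AAOS}, and later Saksman and Seip \cite{Survey}, asked whether
other systems do better. Ma, Lu and Zu \cite{MLZ} settled these questions with
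two theorems. The first is phrased in terms of the local unconditional
structure of Gordon and Lewis \cite{GL}.

\begin{theorem}[Ma, Lu and Zu]\label{thm:unc}
Let \(1\le p<\infty\). If \(p\ne2\), then \(\mathcal H^p\) fails local
unconditional structure and has no unconditional basis. The space
\(\mathcal H^2\) has both.
\end{theorem}

The proof in \cite{MLZ} first embeds every translation-invariant subspace of
\(L^p\) of a finite abelian group complementably into \(\mathcal H^p\). For
\(p>1\) it then uses quadratic forms over \(\mathbb F_3\) to build spaces to
which a criterion of Komorowski and Tomczak-Jaegermann \cite{KT} applies, with
different spaces for \(p<2\) and \(p>2\). For \(p=1\) it appeals to a theorem
of Johnson \cite{Johnson}.

Our proof uses none of these steps. Setting some variables equal to zero is a
\emph{multiplicative} operation on analytic functions. From this we deduce that
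local unconditional structure would force a Stein-type inequality for the
conditional expectations onto all sets of coordinates. In one variable that
inequality does not hold with constant one, and tensor powers make the loss
exponential.

Some of the devices are familiar. Averaging over translations in the study of
local unconditional structure goes back to Pisier \cite{Pisier} and to
Kwapie\'n and Pe{\l}czy\'nski \cite{KP}. The passage from unconditionality to
square function bounds for families of operators is a theme of \cite{CPSW}.
Tensor powers are a standard tool on the infinite torus; see \cite{Andersson}
for a recent use.

\begin{theorem}[Ma, Lu and Zu]\label{thm:basis}
There is an explicit Schauder basis of \(\mathcal H^1\) whose linear span is
exactly the set of Dirichlet polynomials.
\end{theorem}

The vectors of our basis are given by \eqref{eq:vector} and their coefficient
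functionals by \eqref{eq:dual}. For this theorem we keep the plan of
\cite{MLZ}: pass to multi-affine polynomials through elementary symmetric
polynomials, list the monomials in binary order, and absorb an auxiliary
\(\ell^1\)-sum by a shift. Two steps change. A moment computation replaces the
long estimate in \cite[Lemma~3.4]{MLZ}. Also, we work directly with de la
Vall\'ee Poussin means, so that no finite-dimensional decomposition of
\(\mathcal H^1\) has to be constructed first. Obtaining a basis by adjoining an
auxiliary sum is an idea of Johnson, Rosenthal and Zippin \cite{JRZ}, developed
for commuting approximating sequences by Lusky \cite{Lusky}.

Section~\ref{sec:pre} fixes notation and states the classical inequalities we
use. Section~\ref{sec:finite} contains the finite-dimensional estimates.
Theorem~\ref{thm:unc} is proved in Section~\ref{sec:unc}, using only
Section~\ref{sec:cond}, and Theorem~\ref{thm:basis} in Section~\ref{sec:basis}.
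No result of \cite{MLZ} is assumed.

\section{Preliminaries}\label{sec:pre}

\subsection{Hardy spaces of Dirichlet series}

Scalars are complex, \(1\le p<\infty\), and \(p'\) is the conjugate exponent.
The signs \(\lesssim\) and \(\asymp\) hide constants that depend only on their
subscripts, if any. Each torus carries its Haar probability measure \(m\), and
\(\langle f,g\rangle=\int f\bar g\,dm\). Functions on \(\T^n\) are also viewed
as functions of the first \(n\) coordinates of \(\T^\infty\).

An \emph{analytic polynomial} is a linear combination of monomials \(z^\alpha\)
with \(\alpha\ge0\) finitely supported. It is \emph{multi-affine} if its degree
in each variable is at most one. The space \(H^p(\T^\infty)\) is the closure of
the analytic polynomials in \(L^p(\T^\infty)\). The Bohr transform
\[
 \mathcal Bz^\alpha=\Big(\prod_jp_j^{\alpha_j}\Big)^{-s}
\]
extends to an isometry of \(H^p(\T^\infty)\) onto \(\mathcal H^p\)
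\cite[Chapter~11]{DGMS}, so we work on the torus throughout.

For \(S\subset\{1,\dots,n\}\), let \(E_S\) integrate out the variables with
indices in \(S\). This is a contraction on \(L^1(\T^n)\), and it keeps exactly
the monomials that contain none of these variables. Hence
\begin{equation}\label{eq:mult}
 E_S(ab)=E_Sa\cdot E_Sb
\end{equation}
whenever \(a\) is an analytic polynomial and \(b\in H^1(\T^n)\).

\subsection{Bases and local unconditional structure}

A complete sequence with biorthogonal functionals is a Schauder basis precisely
when its partial sum operators are uniformly bounded. A basis is
\(1\)-unconditional if multiplying the coefficients of a vector by unimodular
scalars never changes its norm.

\begin{definition}
For a Banach space \(X\), let \(\lust(X)\) be the infimum of the numbers \(C\)
with the following property. The inclusion of each finite-dimensional subspace
\(Y\) into \(X\) can be written as \(vu\), where \(u:Y\to W\) and \(v:W\to X\)
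satisfy \(\|u\|\|v\|\le C\) and \(W\) has a \(1\)-unconditional basis. We say
that \(X\) has \emph{local unconditional structure} if \(\lust(X)<\infty\).
\end{definition}

If \(X\) has an unconditional basis, then \(\lust(X)<\infty\), since \(W\) can
be taken to be a renorming of \(X\).

\subsection{Probabilistic estimates}

Let \((\varepsilon_j)\) be independent random signs. Khintchine's inequalities
state that, for scalars \(c_j\) and \(1\le r<\infty\),
\begin{equation}\label{eq:khin}
 \Big(\sum|c_j|^2\Big)^{1/2}\lesssim\EE\Big|\sum\varepsilon_jc_j\Big|,
 \qquad
 \Big(\EE\Big|\sum\varepsilon_jc_j\Big|^r\Big)^{1/r}
 \lesssim\sqrt r\,\Big(\sum|c_j|^2\Big)^{1/2}.
\end{equation}
For Theorem~\ref{thm:basis} we also need the inequalities of Doob and of Davis
\cite{Davis}. For a scalar martingale \((\xi_j)_{j=0}^b\) they read
\begin{equation}\label{eq:mart}
 \big\|\max_j|\xi_j|\big\|_2\le2\|\xi_b\|_2,\qquad
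 \big\|\max_j|\xi_j|\big\|_1\asymp
 \Big\|\Big(|\xi_0|^2+\sum_{j=1}^b|\xi_j-\xi_{j-1}|^2\Big)^{1/2}\Big\|_1 .
\end{equation}

\section{Finite-dimensional estimates}\label{sec:finite}

\subsection{Conditional expectations and local unconditional structure}
\label{sec:cond}

\begin{proposition}\label{prop:stein}
Suppose that \(\lust(H^p(\T^\infty))<C\). For each \(S\subset\{1,\dots,n\}\)
let \(F_S\) be an analytic polynomial on \(\T^n\) and let
\(G_S\in L^{p'}(\T^n)\). Then
\[
 \sum_S|\langle E_SF_S,G_S\rangle|
 \lesssim C\;\EE\Big\|\sum_S\varepsilon_SF_S\Big\|_p\;
 \EE\Big\|\sum_S\varepsilon_SG_S\Big\|_{p'} .
\]
\end{proposition}

\begin{proof}
Let \(Y\) be the span of the monomials occurring in the \(F_S\). It is
invariant under every \(E_S\) and under the rotations \(f^t(z)=f(tz)\),
\(t\in\T^n\). Factor its inclusion as \(vu\), with \(\|u\|\|v\|\le C\), through
a space with a \(1\)-unconditional basis \((w_k)\). Put \(x_k=vw_k\), and let
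\(\varphi_k(f)\) be the \(k\)th coordinate of \(uf\). For \(f\in Y\) and
\(g\in L^{p'}(\T^n)\),
\begin{equation}\label{eq:frame}
 f=\sum_k\varphi_k(f)x_k,\qquad
 \sum_k|\varphi_k(f)|\,|\langle g,x_k\rangle|\le C\|f\|_p\|g\|_{p'}.
\end{equation}
Indeed, the last sum equals
\(\langle v(\sum_k\lambda_k\varphi_k(f)w_k),g\rangle\) for suitable unimodular
\(\lambda_k\).

Fix such \(f\) and \(g\), and consider the functions
\[
 a_k(t)=\varphi_k(f^t),\qquad b_k(t)=\langle g^t,x_k\rangle\qquad(t\in\T^n).
\]
The first is an analytic polynomial. The second is bounded, and its Fourier
coefficients \(\widehat g(\alpha)\overline{\widehat x_k(\alpha)}\) vanish unless
\(\alpha\ge0\), because \(x_k\in H^p(\T^\infty)\). Applying \(E_S\) to \(a_k\)
and \(b_k\) amounts to replacing \(f\) and \(g\) by \(E_Sf\) and \(E_Sg\). So
the expansion in \eqref{eq:frame} gives, for every \(t\),
\[
 \sum_kE_Sa_k(t)\,\overline{E_Sb_k(t)}
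 =\langle(E_Sf)^t,(E_Sg)^t\rangle=\langle E_Sf,g\rangle .
\]
Taking absolute values removes the complex conjugate, and then \eqref{eq:mult}
applies:
\begin{equation}\label{eq:key}
 |\langle E_Sf,g\rangle|\le\sum_k\int|E_S(a_kb_k)|\,dm
 \le\int\sum_k|\varphi_k(f^t)|\,|\langle g^t,x_k\rangle|\,dm(t).
\end{equation}

Apply \eqref{eq:key} to each pair \((F_S,G_S)\) and sum over \(S\). Let
\(F=\sum_S\varepsilon_SF_S\) and \(G=\sum_S\varepsilon'_SG_S\), with two
independent families of signs. By the Cauchy--Schwarz inequality and
\eqref{eq:khin},
\[
 \sum_S|\varphi_k(F_S^t)|\,|\langle G_S^t,x_k\rangle|
 \lesssim\EE\big(|\varphi_k(F^t)|\,|\langle G^t,x_k\rangle|\big).
\]
By \eqref{eq:frame}, the sum over \(k\) of the right side is at most
\(C\,\EE\|F\|_p\,\EE\|G\|_{p'}\), for every \(t\).
\end{proof}

The next lemma is the only place where we use \(p\ne2\).

\begin{lemma}\label{lem:gain}
If \(p\ne2\), there are analytic polynomials \(f_0,f_1\) on \(\T\) such that
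\[
 \big\|(|f_0|^2+|f_1(0)|^2)^{1/2}\big\|_p>
 \big\|(|f_0|^2+|f_1|^2)^{1/2}\big\|_p .
\]
\end{lemma}

\begin{proof}
For real \(a\) near zero let
\(\Psi(a)=\int_\T(|1+z|^2+|1+az|^2)^{p/2}\,dm\). Then
\[
 \Psi'(0)=\frac p{2\pi}\int_{-\pi/2}^{\pi/2}
 \big[(3+2\cos x)^{p/2-1}-(3-2\cos x)^{p/2-1}\big]\cos x\,dx .
\]
The integrand has the sign of \(p-2\), so \(\Psi'(0)\ne0\). Choose \(a\) with
\(\Psi(a)<\Psi(0)\), and take \(f_0=1+z\) and \(f_1=1+az\).
\end{proof}

\subsection{Partial sums in binary order}

Order \(\{0,1\}^b\) by the value of \(\sum_j2^{j-1}\alpha_j\). For a
multi-affine polynomial \(F\) on \(\T^b\), let \(P_\beta F\) be the sum of its
terms up to and including the term in \(w^\beta\). The following lemma and its
proof come from \cite[Proposition~3.3]{MLZ}. The martingale estimate in the
proof is classical; see \cite{Bourgain,Garling}.

\begin{lemma}\label{lem:binary}
We have \(\|P_\beta F\|_1\lesssim\|F\|_1\), uniformly in \(b\) and \(\beta\).
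\end{lemma}

\begin{proof}
The isometry \(F\mapsto w^\beta F(w_1^{1-2\beta_1},\dots,w_b^{1-2\beta_b})\)
sends \(w^\alpha\) to the product of the \(w_j\) with \(\alpha_j\ne\beta_j\).
An index \(\alpha\ne\beta\) precedes \(\beta\) exactly when \(\beta_j=1\) at the
largest such \(j\). Hence the isometry conjugates \(P_\beta\) into the
martingale transform \(C_0+\sum_j\beta_j(C_j-C_{j-1})\), where
\(C_j=E_{\{j+1,\dots,b\}}\).

For an analytic polynomial \(F\), subharmonicity gives
\(|C_jF|^{1/2}\le C_j(|F|^{1/2})\). Thus \(\|\max_j|C_jF|\|_1\le4\|F\|_1\) by
Doob's inequality. The transform does not increase the square function, so two
applications of Davis's inequality finish the proof.
\end{proof}

\subsection{Embedding polynomials into multi-affine polynomials}
\label{sec:embed}

Fix \(d\ge2\) and put \(N=2^{10d}\) and \(r=(4N)!\). With \(e_l\) the elementary
symmetric polynomial of degree \(l\) in \(r\) variables, define
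\[
 A_k=\frac{(2N+k)!}{N!\,N^{k/2}\,r^{N+k/2}}\;e_{2N+k}\qquad(0\le k\le d).
\]
Let \(\Lambda\subset\{0,\dots,d\}^d\) have at most \(2^d\) elements, and let
\(\mathcal P\subset L^1(\T^d)\) be the span of the \(z^\alpha\),
\(\alpha\in\Lambda\). Write \(w\in\T^{d\times r}\) as a matrix with rows
\(w_1,\dots,w_d\). For an integer matrix \(\beta\) of the same size put
\(\nu(\beta)=(\sum_j\beta_{ij}-2N)_{i=1}^d\), and set
\[
 D=\{\beta\in\{0,1\}^{d\times r}:\nu(\beta)\in\Lambda\},\qquad
 W=\operatorname{span}\{w^\beta:\beta\in D\}\subset L^1(\T^{d\times r}).
\]
Define \(J:\mathcal P\to W\) and \(M:W\to\mathcal P\) by
\begin{equation}\label{eq:JM}
 Jz^\alpha=\prod_{i=1}^dA_{\alpha_i}(w_i),\qquad
 Mw^\beta=\tau_{\nu(\beta)}z^{\nu(\beta)},\qquad
 \tau_\alpha=\prod_{i=1}^dA_{\alpha_i}(1,\dots,1)^{-1}.
\end{equation}

\begin{lemma}\label{lem:embed}
We have \(MJ=I\), \(\|J\|\le2\) and \(\|M\|\le2\).
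\end{lemma}

\begin{proof}
By \eqref{eq:JM}, \(MJ=I\), and \(JM\) is the average over all permutations of
the variables within each row. So \(JM\) is a contraction, and it suffices to
prove
\begin{equation}\label{eq:twosided}
 \tfrac12\|f\|_1\le\|Jf\|_1\le2\|f\|_1\qquad(f\in\mathcal P).
\end{equation}

We begin with one row. Let \(g\) be the sum of the coordinates of \(\T^r\)
divided by \(\sqrt r\); it behaves like a complex Gaussian variable. The
multi-affine part of \(g^l\) is \(y_l=l!\,r^{-l/2}e_l\). The multinomial
coefficients of order \(l\) are at most \(l!\) and add up to \(r^l\), so
\(\|g^l\|_2^2\le l!\). On the other hand, for \(l\le3N\),
\[
 \|y_l\|_2^2=l!\prod_{i<l}\Big(1-\frac ir\Big)\ge l!-\frac{l!\,l^2}{r}
 \ge l!-\frac1N .
\]
Since \(g^l-y_l\) is orthogonal to \(y_l\), it follows that
\begin{equation}\label{eq:moments}
 \|g^l-y_l\|_2^2\le1/N,\qquad l!-1/N\le\|g^l\|_2^2\le l!\qquad(l\le3N).
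\end{equation}

Put \(\Phi=g^{2N}/N!\), \(\zeta=g/|g|\) and \(\rho=|g|/\sqrt N\). As
\(A_k=y_{2N+k}/(N!\,N^{k/2})\), the first bound in \eqref{eq:moments} gives
\(\|A_k-\Phi\zeta^k\rho^k\|_1\le N^{-1/2}\). The second gives
\[
 1-\frac1N\le\int|\Phi|\rho^{2j}\,dm=\frac{\|g^{N+j}\|_2^2}{N!\,N^j}
 \le e^{j^2/N}\qquad(0\le j\le2d).
\]
In particular \(1-1/N\le\|\Phi\|_1\le1\). By the Cauchy--Schwarz inequality and
\(|\rho^k-1|\le|\rho^{2k}-1|\), we have for \(0\le k\le d\)
\[
 \|\Phi(\rho^k-1)\|_1^2\le\int|\Phi|(\rho^{2k}-1)^2\,dm
 \le e^{4d^2/N}-1+\frac2N\le\frac{9d^2}N .
\]
Therefore \(\|A_k-\Phi\zeta^k\|_1\le\varepsilon:=4d/\sqrt N\).

For \(f\in\mathcal P\) define
\(\tilde f(w)=f(\zeta(w_1),\dots,\zeta(w_d))\prod_i\Phi(w_i)\). Multiplying a
row by \(t\in\T\) preserves \(|\Phi|\) and multiplies \(\zeta\) by \(t\). Hence
\(\|\tilde f\|_1=\|\Phi\|_1^d\|f\|_1\), which lies between \(\frac34\|f\|_1\)
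and \(\|f\|_1\). If \(f\) is a monomial, then
\(\|Jf-\tilde f\|_1\le(1+\varepsilon)^d-1\le2d\varepsilon\). A general \(f\) has
at most \(2^d\) coefficients, each bounded by \(\|f\|_1\), so
\[
 \|Jf-\tilde f\|_1\le2^d\cdot2d\varepsilon\,\|f\|_1
 =8d^2\,16^{-d}\|f\|_1\le\tfrac14\|f\|_1 .
\]
This proves \eqref{eq:twosided}.
\end{proof}

\section{Proof of Theorem~\ref{thm:unc}}\label{sec:unc}

The monomials are an orthonormal basis of \(\mathcal H^2\), which settles the
case \(p=2\). Let \(p\ne2\), and suppose that
\(\lust(H^p(\T^\infty))<C<\infty\).

Take \(f_0,f_1\) from Lemma~\ref{lem:gain}, scaled so that
\(\|(|f_0|^2+|f_1|^2)^{1/2}\|_p=1\). By duality there are simple functions
\(g_0,g_1\) on \(\T\) with
\[
 \big\|(|g_0|^2+|g_1|^2)^{1/2}\big\|_{p'}\le1,\qquad
 \theta:=|\langle f_0,g_0\rangle+\langle f_1(0),g_1\rangle|>1 .
\]
For \(S\subset\{1,\dots,n\}\) define functions on \(\T^n\) by
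\[
 F_S(z)=\prod_{j\notin S}f_0(z_j)\prod_{j\in S}f_1(z_j),\qquad
 G_S(z)=\prod_{j\notin S}g_0(z_j)\prod_{j\in S}g_1(z_j).
\]
Sums over \(S\) factor into products over the coordinates, so
\[
 \Big|\sum_S\langle E_SF_S,G_S\rangle\Big|=\theta^n,\qquad
 \Big\|\Big(\sum_S|F_S|^2\Big)^{1/2}\Big\|_p=1,\qquad
 \Big\|\Big(\sum_S|G_S|^2\Big)^{1/2}\Big\|_{p'}\le1 .
\]
Put \(G=\sum_S\varepsilon_SG_S\). Proposition~\ref{prop:stein} and
\eqref{eq:khin} give
\[
 \theta^n\lesssim_pC\,\EE\|G\|_{p'} .
\]

If \(p>1\), then \(\EE\|G\|_{p'}\lesssim_p1\) by \eqref{eq:khin}. If \(p=1\),
partition \(\T\), up to a null set, into sets of measure at least \(\delta>0\)
on which \(g_0\) and \(g_1\) are constant. Then \(G\) is constant on the product
sets, which have measure at least \(\delta^n\). Thus
\(\|G\|_\infty\le\delta^{-1}\|G\|_n\), and \eqref{eq:khin} with \(r=n\) gives
\(\EE\|G\|_\infty\lesssim\delta^{-1}\sqrt n\).

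In both cases \(\theta^n\lesssim_pC\sqrt n\) for every \(n\), which is
impossible. So \(\mathcal H^p\) fails local unconditional structure, and
consequently has no unconditional basis.\qed

\medskip
The argument applies unchanged to \(H^p(\T^n)\). It shows that
\(\lust(H^p(\T^n))\gtrsim_p\theta^n/\sqrt n\), where \(\theta>1\) depends only
on \(p\ne2\).

\section{Proof of Theorem~\ref{thm:basis}}\label{sec:basis}

Write \(X=H^1(\T^\infty)\). We construct a basis of \(X\oplus K\) for an
auxiliary space \(K\), and then an isomorphism of \(X\oplus K\) onto \(X\).

\subsection{A basis of an enlarged space}

Let \(q(\alpha)=\sum_jj\alpha_j\). Let \(\eta\) equal \(1\) on \([0,1]\) and
\(0\) on \([2,\infty)\), and be affine on \([1,2]\). Define
\[
 R_nz^\alpha=\eta(2^{-n}q(\alpha))z^\alpha,\qquad
 \Delta_n=R_n-R_{n-1}\qquad(n\ge0),
\]
with \(R_{-1}=0\). We obtain \(R_nf\) by integrating \(f(tz_1,t^2z_2,\dots)\)
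against a de la Vall\'ee Poussin kernel in \(t\), so \(\|R_n\|\le3\) on \(X\).
The symbol of \(\Delta_n\) vanishes outside
\[
 \Lambda_n=\{\alpha\ge0:\lfloor2^{n-1}\rfloor\le q(\alpha)<2^{n+1}\}.
\]
Put \(d=2^{n+1}\). Then \(\Lambda_n\subset\{0,\dots,d\}^d\). Also
\(|\Lambda_n|\le2^d\), because the equation \(q(\alpha)=k\) counts the
partitions of \(k\) and so has at most \(2^k\) solutions. Let
\(D_n,W_n,J_n,M_n,\tau_{n,\alpha}\) be the objects of Section~\ref{sec:embed}
for \(\Lambda=\Lambda_n\), and put \(U_n=J_n\Delta_n:X\to W_n\). By
Lemma~\ref{lem:embed} and the definition of \(\Lambda_n\),
\begin{equation}\label{eq:band}
 \|U_n\|\le12,\qquad M_nU_n=\Delta_n,\qquad U_jM_n=0\quad\text{if }|j-n|\ge2 .
\end{equation}

Let \(Z\) be the \(\ell^1\)-direct sum of the spaces \(W_n\), \(n\ge0\). For
\(y=(y_n)\in Z\) set
\[
 By=\sum_nM_ny_n\in X,\qquad \Pi y=(y_j-U_jBy)_{j\ge0},\qquad K=\ker B .
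\]
By \eqref{eq:band}, \(\Pi\) is tridiagonal with uniformly bounded entries. It is
therefore bounded on \(Z\) and preserves finite support. Since
\(\sum_jM_jU_jx=x\) for polynomials \(x\), we have \(B\Pi=0\). As \(\Pi\) fixes
\(K\), it is a projection onto \(K\). Define \(V:Z\to X\oplus K\) and
\(L_n:X\oplus K\to W_n\) by
\[
 Vy=(By,\Pi y),\qquad L_n(x,k)=U_nx+k_n .
\]

We claim that the vectors \(Vw^\beta\), \(\beta\in D_n\), form a basis of
\(X\oplus K\). They are listed by increasing \(n\), and in binary order within
each \(D_n\), with matrices read row by row.

First, \(L_nVy=y_n\). So the coefficients of the \(w^\beta\) in \(L_n(x,k)\) are
biorthogonal functionals.

Next, call \((x,k)\) \emph{finite} if \(x\) is a polynomial and \(k\) has finite
support. Such pairs are dense, because \(K=\Pi Z\). For a finite pair, the
sequence \(y=(U_nx+k_n)_n\) has finite support, \(By=x\) and \(\Pi y=k\). Hence
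the span of the \(Vw^\beta\) is exactly the set of finite pairs.

Finally we bound the partial sums. The sum through block \(n\) is
\[
 V(k_0,\dots,k_n,0,\dots)+V(U_0x,\dots,U_nx,0,\dots).
\]
The first term has norm at most \(\|V\|\|k\|\). The second equals
\[
 \Big(R_nx,\ \big(U_j(1_{\{j\le n\}}x-R_nx)\big)_{j\ge0}\Big).
\]
Only the entries \(j=n\) and \(j=n+1\) can be nonzero, since
\(\Delta_jR_n=\Delta_j\) for \(j<n\) and \(\Delta_jR_n=0\) for \(j>n+1\). So
this term has norm \(\lesssim\|x\|\). A partial sum ending inside block \(n+1\)
has the additional term \(VP_\beta L_{n+1}(x,k)\), which is uniformly bounded by
Lemma~\ref{lem:binary}. This proves the claim.

\subsection{Absorbing the auxiliary space}

We first embed \(W_n\) using the variables \(z_2,z_3,\dots\). This is the change
of variables of \cite{MLZ}, which builds on \cite{KQSS,BOS}. For
\(\beta\in\mathbb Z^{d\times r}\) consider the integer vector
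\[
 \lambda_n(\beta)=\big((1-\beta_{ij})_{i,j},\ \nu(\beta),\
 q(\nu(\beta))-\lfloor2^{n-1}\rfloor,\ 2^{n+1}-1-q(\nu(\beta))\big).
\]
Then \(\beta\in D_n\) exactly when \(\beta\ge0\) and \(\lambda_n(\beta)\ge0\).
The map is affine, say \(\lambda_n(\beta)=c+\sum_{i,j}\beta_{ij}\gamma_{ij}\)
with integer vectors \(c,\gamma_{ij}\). Split \((z_2,z_3,\dots)\) into
consecutive groups \((w,u,v)\), where \(w\) has \(dr\) coordinates and \(u\) has
\(dr+d+2\). Define
\[
 \Gamma_nF=u^cF\big((w_{ij}u^{\gamma_{ij}})_{i,j}\big),\qquad
 \Gamma_n'f=\iint u^{-c}f\big((w_{ij}u^{-\gamma_{ij}})_{i,j},u,v\big)
 \,dm(u)\,dm(v).
\]
By rotation invariance in \(w\), \(\Gamma_n\) is an \(L^1\)-isometry and
\(\Gamma_n'\) is a contraction. We have
\(\Gamma_nw^\beta=w^\beta u^{\lambda_n(\beta)}\). The operator \(\Gamma_n'\)
sends this monomial back to \(w^\beta\) and annihilates the monomials not of
this form. Thus \(\Gamma_n\) maps \(W_n\) into \(H^1\), \(\Gamma_n'\) maps
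\(H^1\) into \(W_n\), and \(\Gamma_n'\Gamma_n=I\).

The variable \(z_1\) supplies a copy of \(\ell^1\). For \(l\ge1\) and
\(b=4^l\) put
\[
 h_l(t)=\frac{t^{2b}}b\,(1+t+\dots+t^{b-1})^2,\qquad
 \kappa_l(t)=\frac{t^{2b}}b\,(1-t^{2b})(1+t+\dots+t^{2b-1}).
\]
Then \(\|h_l\|_1=1\), and \(h_l\) has spectrum in \([2b,4b)\). The coefficients
of \(\kappa_l\) equal \(1/b\) on \([2b,4b)\) and \(-1/b\) on \([4b,6b)\), and
vanish elsewhere. The intervals \([2b,6b)\) are disjoint and \(h_l(1)=b\), so
\(\langle h_l,\kappa_{l'}\rangle=1_{\{l=l'\}}\). Moreover
\[
 |\kappa_l(t)|\le4\min\big\{4^l|1-t|,\ (4^l|1-t|)^{-1}\big\},
\]
and therefore \(\sum_l|\kappa_l(t)|\lesssim1\).

Let \(l(j,n)=2^j(2n+1)\) for \(j,n\ge0\). Define \(S_j:K\to X\) and
\(Q_j:X\to K\) by
\[
 S_jk=\sum_nh_{l(j,n)}(z_1)\,\Gamma_nk_n,\qquad
 Q_jf=\Pi\Big(\Gamma_n'\int_\T f(t,z_2,\dots)\,
 \overline{\kappa_{l(j,n)}(t)}\,dm(t)\Big)_{n\ge0}.
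\]
The properties just listed give \(\|S_j\|\le1\),
\(\sum_j\|Q_jf\|\lesssim\|f\|\) and \(Q_iS_j=1_{\{i=j\}}I_K\). Hence each
\(f\in X\) is uniquely of the form \(f_*+\sum_jS_jk^{(j)}\), with
\(f_*\in\bigcap_j\ker Q_j\) and \(\sum_j\|k^{(j)}\|<\infty\); namely
\(k^{(j)}=Q_jf\).

As in Pe{\l}czy\'nski's decomposition method \cite{Pel}, we keep \(f_*\) and
insert one more element of \(K\) at the front of the sequence \((k^{(j)})\).
This gives an isomorphism \(T:X\oplus K\to X\):
\begin{align*}
 T(x,k)&=x+S_0k+\sum_{j\ge0}(S_{j+1}-S_j)Q_jx,\\
 T^{-1}f&=\Big(f+\sum_{j\ge0}S_j(Q_{j+1}-Q_j)f,\ Q_0f\Big).
\end{align*}
If \(f\) is a polynomial, all but finitely many of the integrals defining the
\(Q_jf\) vanish. So \(T\) sends finite pairs to polynomials, and \(T^{-1}\)
sends polynomials to finite pairs.

\subsection{The basis vectors and their coefficients}

It follows that the vectors \(\mathcal BTVw^\beta\) form a Schauder basis of
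\(\mathcal H^1\) whose span is the set of Dirichlet polynomials. For
\(\beta\in D_n\) and \(\alpha=\nu(\beta)\), the corresponding vector is
\begin{equation}\label{eq:vector}
 \mathcal B\Big[\tau_{n,\alpha}z^\alpha
 +S_0\Big(w^\beta-\tau_{n,\alpha}\sum_{|j-n|\le1}J_j\Delta_jz^\alpha\Big)
 +\tau_{n,\alpha}\sum_{j\ge0}(S_{j+1}-S_j)Q_jz^\alpha\Big].
\end{equation}
Here \(w^\beta\) lies in the \(n\)th summand of \(Z\) and
\(J_j\Delta_jz^\alpha\) in the \(j\)th, \(j\ge0\). At most one term of the last
sum is nonzero, because the \(\kappa_l\) have disjoint spectra. The coefficient
of this vector in the expansion of \(\mathcal Bf\) is
\begin{equation}\label{eq:dual}
 \Big\langle J_n\Delta_n\Big(f+\sum_{j\ge0}S_j(Q_{j+1}-Q_j)f\Big)+(Q_0f)_n,\
 w^\beta\Big\rangle .
\end{equation}
It involves only finitely many Dirichlet coefficients of \(\mathcal Bf\).
Indeed, \(\Delta_n\) and each component of \(Q_j\) read finitely many Fourier
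coefficients, and the \(h_l\) have disjoint spectra. Every operator in
\eqref{eq:vector} and \eqref{eq:dual} has been given in closed form on
monomials, so Theorem~\ref{thm:basis} is proved.\qed

\end{document}
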